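\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
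\newcommand{\ce}{\coloneqq}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\chr}{char}
\newcommand{\qgr}{\mathrm{qgr}}
\newcommand{\Qgr}{\mathrm{Qgr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Db}{\D^{\mathrm{b}}}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}
\title{A N\'eron--Severi theorem for noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the numerical Grothendieck group of a noncommutative projective scheme is finitely generated whenever its coordinate algebra has a balanced dualizing complex or, more generally, a balanced dualizing dg-module. The scheme may be singular, the ground field is arbitrary, and the rank satisfies an explicit bound that is attained by quantum projective spaces. We deduce that the twist functor acts quasi-unipotently on this group, extending a theorem of Keeler on twisted homogeneous coordinate rings.
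\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a Noetherian connected graded algebra over a field $\kk$. Following Artin--Zhang~\cite{AZ}, one regards the quotient $\D_{\qgr}(S)$ of $\Db(S)$ by the complexes with finite dimensional cohomology as the derived category of a noncommutative projective scheme. Such a scheme can have very few subschemes, so its intersection theory is defined through the Euler pairing
$$
\langle \cF, \cG \rangle \ce \sum_{j} (-1)^j \dim_\kk \Ext^j(\cF, \cG),
$$
where $\cF$ lies in the subcategory $\Perf_{\qgr}(S)$ of perfect complexes. This approach goes back to J\o rgensen~\cite{Jor} and Mori--Smith~\cite{MS}, and it underlies the birational geometry of noncommutative surfaces~\cite{CN, Rains}. The \emph{numerical Grothendieck group} $\N(S)$ is the quotient of $K_0(\D_{\qgr}(S))$ by the classes that pair to zero with every perfect complex.

In commutative geometry, numerical arguments rest on the theorem of N\'eron and Severi, and its extension to higher codimension, that cycles modulo numerical equivalence form a finitely generated group. The usual proofs cut by hyperplanes or appeal to a Weil cohomology theory. Neither is available for a general graded algebra, and one is led to ask: which conditions on $S$ force $\N(S)$ to be finitely generated?

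We show that the standard conditions for Serre duality are enough. Yekutieli--Zhang~\cite{YZ} established Serre duality when $S$ has a balanced dualizing complex in the sense of~\cite{Yek}. Van den Bergh~\cite{VdB} proved that such a complex exists exactly when $S$ and $S^{\op}$ satisfy condition $\chi$ and have finite local cohomological dimension. Brown--Soto Levins--Sridhar~\cite{BSS} extended this criterion to differential bigraded algebras, and we work in that generality.

\begin{thm}
\label{thm:intro}
Let $A$ be a differential bigraded $\kk$-algebra as in Setup~\ref{setup}, for instance a Noetherian connected graded algebra. If $A$ admits a balanced dualizing dg-module, then $\N(A)$ is a finitely generated free abelian group.
\end{thm}

Theorem~\ref{thm:main} is a more precise statement. Its hypotheses concern right modules only, and it bounds the rank of $\N(A)$. In characteristic zero, the bound reads
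$$
\operatorname{rank} \N(A) \le \sum_{s, e \ge 1} e \cdot \dim_\kk \Tor_s^A(\kk, \kk)_e \cdot \dim_\kk \RR^{s-1}\Gamma(\OO(-e)),
$$
and equality holds for Artin--Schelter regular algebras (Example~\ref{ex:regular}). In particular, the lengths of exceptional collections in $\Perf_{\qgr}(A)$ are bounded (Corollary~\ref{cor:exceptional}).

Keeler~\cite{Keeler} proved that an automorphism $\sigma$ of a projective scheme admitting a $\sigma$-ample divisor acts quasi-unipotently on divisors modulo numerical equivalence. Theorem~\ref{thm:intro} yields a version of this result in which no commutative scheme need be present (see Theorem~\ref{thm:twist}):

\begin{cor}
\label{cor:intro}
If $A$ is as in Theorem~\ref{thm:intro}, then every eigenvalue of the twist $\cG \mapsto \cG(1)$ on $\N(A)$ is a root of unity, and its largest Jordan block has size $\GK H^0(A)$. The automorphism group of $A$ acts on $\N(A)$ through a finite quotient.
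\end{cor}

Finite generation was known when $S$ has finite global dimension~\cite{MS}, and for various explicit surfaces~\cite{Rains}. The closest general results are those of Tabuada--Van den Bergh~\cite{TVdB} in characteristic zero and Tabuada~\cite{Tab} in positive characteristic, which treat smooth and proper dg-categories. Their proofs use smoothness to produce a finite dimensional cohomology theory. The category $\Perf_{\qgr}(A)$ is usually not smooth, and our substitute is the following (see Corollary~\ref{cor:HH}):

\begin{thm}
\label{thm:introHH}
If $A$ is as in Theorem~\ref{thm:intro}, then the Hochschild homology $\HH_j(\Perf_{\qgr}(A))$ is finite dimensional for every $j$, and it vanishes for $j \ll 0$.
\end{thm}

To prove this, we compute Hochschild homology from a complex of finite free $\kk[t]$-modules that is exact at $t = 0$. The passage from there to finite dimensionality is Milnor's argument for infinite cyclic covers~\cite{Milnor}. In characteristic zero, Theorem~\ref{thm:intro} follows using the Chern character. In characteristic $p$, the Chern character sees the Euler pairing only modulo $p$. Like Tabuada, we then turn to topological Hochschild homology. Since $\HH_j$ can be nonzero for all $j \ge 0$, we replace the periodic theory used in~\cite{Tab} with the groups $\TR^r_0$, whose lengths we show grow at most linearly in $r$.

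We do not settle Artin--Zhang's question of whether finiteness of cohomological dimension is automatic for Noetherian algebras. It remains a hypothesis throughout.

\subsection*{Overview of the paper}
In Section~\ref{sec:localization}, we present the noncommutative space of $A$ by a morphism of dg-algebras $A \to Q$. Section~\ref{sec:HH} computes Hochschild homology from this morphism, and Section~\ref{sec:traces} bounds the rank of the Euler pairing in terms of Hochschild homology. We combine these in Section~\ref{sec:numerical} to prove Theorem~\ref{thm:main}. Section~\ref{sec:twist} concerns the twist and contains the proof of Corollary~\ref{cor:intro}.

\begin{notation}
\label{notation}
We fix a field $\kk$ and use the grading conventions of~\cite{BSS}. Thus $V_i^j$ is the part of a bigraded vector space $V$ in internal degree $i$ and cohomological degree $j$, the internal degree of an element $v$ is $\deg(v)$, and $V(n)_i = V_{n+i}$. The functors $\Tor_j$ and $\HH_j$ are indexed homologically, so they lie in cohomological degree $-j$. An asterisk in place of a cohomological index indicates the direct sum over all indices.
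\end{notation}

\section{Finite generation of numerical Grothendieck groups}
\label{sec:finite}

By a \emph{dg-algebra} we mean a bigraded $\kk$-algebra with a square-zero derivation that preserves the internal degree and raises the cohomological degree by one. Modules are bigraded right modules unless we say otherwise. A dg-algebra $A$ is \emph{connected} if $A_0 = \kk$ and $A_i^j = 0$ whenever $i < 0$ or $j > 0$. In that case, we write $\m \ce A_{\ge 1}$. Our applications take place in the setting of~\cite[Setup 2.1]{BSS}:

\begin{setup}
\label{setup}
The dg-algebra $A$ is connected, the ring $H^0(A)$ is Noetherian, and $H(A)$ is a finitely generated $H^0(A)$-module on each side.
\end{setup}

\subsection{Noncommutative spaces as localizations}
\label{sec:localization}

Let $A$ be as in Setup~\ref{setup}. Write $\D(A)$ for its derived category and $\Db(A)$ for the subcategory of objects with finitely generated cohomology. The inclusion of the objects with torsion cohomology into $\D(A)$ has the right adjoint
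$$
\RR\Gamma_\m(M) \ce \operatorname*{colim}_{n \to \infty} \RR\uHom_A(A/A_{\ge n}, M)
$$
\cite[Proposition 3.1]{BS24}, whose cohomology is denoted $H^j_\m(M)$. The quotient of $\D(A)$ by the torsion objects is $\D_{\Qgr}(A)$, and the essential image of $\Db(A)$ in it is $\D_{\qgr}(A)$. We write $\widetilde{M}$ for the image of $M$, and we set $\OO \ce \widetilde{A}$ and $\RR^j\Gamma(\cG) \ce \Ext^j(\OO, \cG)$. The category $\Perf_{\qgr}(A)$ is the thick subcategory of $\D_{\qgr}(A)$ generated by the objects $\OO(i)$.

We call $\D_{\qgr}(A)$ \emph{proper} if all of its $\Hom$ spaces are finite dimensional. The \emph{local cohomological dimension} $\lcd(H^0(A))$ is the cohomological dimension of the torsion functor on graded right $H^0(A)$-modules. We need the following facts.

\begin{prop}[\cite{BS25, BSS}]
\label{prop:facts}
Let $A$ be as in Setup~\ref{setup}.
\begin{enumerate}
\item The space $\Tor_s^A(\kk, \kk)$ is finite dimensional for all $s$.
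\item Suppose $\ell \ce \lcd(H^0(A))$ is finite. The functor $\RR\Gamma_\m$ preserves direct sums. If $M \in \Db(A)$ has cohomology only in degrees $[a, b]$, then $H^j_\m(M) = 0$ for $j \notin [a, b + \ell]$.
\item The algebra $H^0(A)$ satisfies condition $\chi$ if and only if, for all $M \in \Db(A)$ and $j \in \Z$, we have $H^j_\m(M)_i = 0$ for $i \gg 0$. In this case, $\D_{\qgr}(A)$ is proper.
\item If $A$ admits a balanced dualizing dg-module, then $H^0(A)$ satisfies condition $\chi$, and $\lcd(H^0(A))$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), resolve $\kk$ as in~\cite[Proposition 2.16]{BS25}. The remaining statements are from~\cite{BSS}: part (2) follows from Lemma 2.7 and Proposition 2.12 there, by induction on $b - a$; part (3) from Proposition 2.16, Theorem 2.20, and Proposition 3.3(1); and part (4) from Theorem 2.23.
\end{proof}

The next lemma shows that the Euler pairing is well defined. We will use the estimate again in Section~\ref{sec:twist}.

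\begin{lemma}
\label{lem:estimate}
Assume $\lcd(H^0(A)) < \infty$ and that $\D_{\qgr}(A)$ is proper. For each $\cF \in \Perf_{\qgr}(A)$, there is an integer $m$ such that, for all $\cG \in \D_{\qgr}(A)$,
$$
\dim_\kk \Ext^*(\cF, \cG) \le m \sum_{|i| \le m} \dim_\kk \RR^*\Gamma(\cG(i)) < \infty.
$$
\end{lemma}

\begin{proof}
The objects $\cF$ for which the first inequality holds for some $m$ form a thick subcategory containing each $\OO(i)$. For $M \in \Db(A)$, the triangle \cite[(4.3)]{BS24} gives a long exact sequence
\begin{equation}
\label{eqn:les}
\cdots \to H^j_\m(M)_i \to H^j(M)_i \to \RR^j\Gamma(\widetilde{M}(i)) \to H^{j+1}_\m(M)_i \to \cdots.
\end{equation}
By Proposition~\ref{prop:facts}(2), the space $\RR^j\Gamma(\widetilde{M}(i))$ vanishes for all but finitely many $j$. It is finite dimensional for each $j$ by properness.
\end{proof}

To a dg-algebra $B$ we attach the dg-category $\mathcal{B}$ with object set $\Z$, morphism complexes $\mathcal{B}(i, j) = B_{j - i}$, and composition given by multiplication. Right $\mathcal{B}$-modules are the same as dg-$B$-modules, and the object $i$ represents $B(i)$. We write $\cA$ and $\cQ$ for the dg-categories attached to dg-algebras $A$ and $Q$.

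\begin{defn}
\label{def:localization}
Let $A$ be any connected dg-algebra such that $\Tor_s^A(\kk, \kk)$ is finite dimensional for all $s$. A morphism of dg-algebras $A \to Q$ is a \emph{proper localization} if:
\begin{enumerate}
\item The multiplication map $Q \otimes_A^\LL Q \to Q$ is a quasi-isomorphism.
\item The complex $\kk \otimes_A^\LL Q$ is exact.
\item Each $H^j(Q)_i$ is finite dimensional, and there is an integer $d$ such that $H^j(Q) = 0$ for $j > d$.
\end{enumerate}
\end{defn}

The dg-algebra $Q$ is not required to be connected. Condition (2) is one-sided: we assume nothing about $Q \otimes_A^\LL \kk$.

\begin{prop}
\label{prop:Q}
Let $A$ be as in Setup~\ref{setup}. Assume $\lcd(H^0(A)) < \infty$ and that $\D_{\qgr}(A)$ is proper. There is a proper localization $A \to Q$ and an equivalence $\D_{\Qgr}(A) \simeq \D(Q)$ that sends $\OO(i)$ to $Q(i)$ for all $i$. In particular, $H^j(Q)_i \cong \RR^j\Gamma(\OO(i))$.
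\end{prop}

\begin{proof}
Identify $\D_{\Qgr}(A)$ with the right orthogonal $\cL \subseteq \D(A)$ of the torsion objects. This is the kernel of $\RR\Gamma_\m$, so it is closed under direct sums by Proposition~\ref{prop:facts}(2).

The counit $\RR\Gamma_\m(A) \to A$ is a morphism of bimodules~\cite[Remark 3.6]{BS24}. Let $I$ be a $K$-injective bimodule resolution of its cone. Since $\kk$ is a field, $I$ is also $K$-injective as a right module. We have $I \in \cL$, and there is a bimodule map $A \to I$ whose cone is torsion as a right module. Thus $I(i)$ corresponds to $\OO(i)$, and for every $X \in \cL$ the induced map
\begin{equation}
\label{eqn:restrict}
\RR\uHom_A(I, X) \to \RR\uHom_A(A, X) = X
\end{equation}
is an isomorphism in $\D(A)$. It follows that the objects $I(i)$ are compact generators of $\cL$.

Set $Q \ce \uHom_A(I, I)$. By Keller's theorem~\cite[Section 4]{Kel94}, the functor $\RR\uHom_A(I, -)$ is an equivalence $\cL \simeq \D(Q)$, and it sends $I(i)$ to $Q(i)$. The left action of $A$ on $I$ gives a morphism $A \to Q$. By~\eqref{eqn:restrict}, restriction of scalars $\D(Q) \to \D(A)$ corresponds to the inclusion of $\cL$. Restriction is therefore fully faithful, which gives condition (1) of Definition~\ref{def:localization}. Its left adjoint $- \otimes_A^\LL Q$ kills $\kk$, because $\kk$ has no nonzero morphisms to objects of $\cL$. This gives condition (2). Condition (3) follows from properness, the sequence~\eqref{eqn:les}, and Proposition~\ref{prop:facts}(2).
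\end{proof}

In the situation of Proposition~\ref{prop:Q}, the category $\Perf_{\qgr}(A)$, with its enhancement by $K$-injective resolutions, is Morita equivalent to $\cQ$. The two therefore have the same Hochschild homology~\cite[Section 5.3]{Kel06}.

\subsection{Hochschild homology}
\label{sec:HH}

Given a proper localization $A \to Q$ and $j \in \Z$, we set
\begin{equation}
\label{eqn:cj}
c_j \ce \sum_{s \ge 0} \ \sum_{e \ge 1} e \cdot \dim_\kk \Tor_s^A(\kk, \kk)_e \cdot \dim_\kk H^{s - j - 1}(Q)_{-e}.
\end{equation}
Only the indices $s \le j + d + 1$ contribute. Hence $c_j$ is finite, and $c_j = 0$ for $j \ll 0$.

\begin{thm}
\label{thm:HH}
If $A \to Q$ is a proper localization, then $\dim_\kk \HH_j(\cQ) \le c_j$ for all $j$, and $\HH_j(\cQ) = 0$ for $j < -d$.
\end{thm}

\begin{proof}
Condition (1) of Definition~\ref{def:localization} says that $\cQ \otimes_\cA^\LL \cQ \to \cQ$ is a quasi-isomorphism of bimodules. Writing $\cA^{\mathrm{e}} \ce \cA^{\op} \otimes_\kk \cA$, and similarly for $\cQ$, we obtain
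\begin{equation}
\label{eqn:change}
\HH(\cQ) = \cQ \otimes^\LL_{\cQ^{\mathrm{e}}} \cQ \simeq (\cQ \otimes^\LL_\cA \cQ) \otimes^\LL_{\cQ^{\mathrm{e}}} \cQ \simeq \cA \otimes^\LL_{\cA^{\mathrm{e}}} \cQ.
\end{equation}
We will compute the last term from a minimal resolution of $A$.

There is a semifree bimodule resolution $P = A \otimes_\kk V \otimes_\kk A \to A$, with $V$ in nonnegative internal degrees, such that $\partial(V) \subseteq \m V A + A V \m$. Indeed, suppose the generators of internal degree less than $e$ have been chosen so that the map to $A$ is a quasi-isomorphism in those degrees. Adjoin generators of internal degree $e$ that kill the cohomology of the cone in degree $e$. Their boundaries involve only the earlier generators, and so they lie in $\m V A + A V \m$. The complex $\kk \otimes_A P$ is a semifree resolution of the right module $\kk$, and $\kk \otimes_A P \otimes_A \kk = V$ has zero differential. Thus
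$$
V_e^{-s} \cong \Tor_s^A(\kk, \kk)_e,
$$
which vanishes for $s < 0$. For a homogeneous element $v \in V_e$, write $\partial(v) = \sum_\alpha a_\alpha v_\alpha b_\alpha$ with all factors homogeneous. We have
\begin{equation}
\label{eqn:drop}
\deg(v_\alpha) < e \quad \text{and} \quad 0 \le \deg(a_\alpha) \le e - \deg(v_\alpha).
\end{equation}

The rule $\cP(i, j) = P_{j - i}$ defines a semifree resolution $\cP$ of the diagonal $\cA$-bimodule. Each element $v \in V_e$ of a homogeneous basis of $V$ contributes one generator $v^{(m)} \in \cP(m - e, m)$ for every $m \in \Z$, and
$$
\partial(v^{(m)}) = \sum_\alpha a_\alpha \, v_\alpha^{(m - \deg(a_\alpha))} \, b_\alpha.
$$
The complex $\cP \otimes_{\cA^{\mathrm{e}}} \cQ$ is the direct sum of the spaces $v^{(m)} \otimes \cQ(m, m - e) = v^{(m)} \otimes Q_{-e}$. Let us write $t^{-m} (v \otimes q)$ for $v^{(m)} \otimes q$. By~\eqref{eqn:change}, the Hochschild homology of $\cQ$ is the homology of $C[t^{-1}]$, where $C$ is the following complex of free $\kk[t]$-modules:
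$$
C \ce \bigoplus_{e \ge 0} V_e \otimes_\kk Q_{-e} \otimes_\kk \kk[t], \qquad \partial_C = 1 \otimes \partial_Q + \delta, \qquad \delta(v \otimes q) = \sum_\alpha \pm \, t^{\deg(a_\alpha)} \, v_\alpha \otimes b_\alpha q a_\alpha.
$$
The signs are given by the Koszul rule. Modulo $t$, only the terms with $a_\alpha \in A_0 = \kk$ survive. Consequently,
$$
C / tC \cong \big( (\kk \otimes_A P) \otimes_A Q \big)_0 \simeq (\kk \otimes_A^\LL Q)_0,
$$
which is exact by condition (2) of Definition~\ref{def:localization}. Thus $t$ acts bijectively on $H_j(C)$, and $\HH_j(\cQ) \cong H_j(C)$.

We now replace $C$ with a smaller complex. For each $e$, choose a $\kk$-linear deformation retraction of $Q_{-e}$ onto its cohomology. Together these give a $\kk[t]$-linear deformation retraction of $(C, 1 \otimes \partial_Q)$ onto
$$
E \ce \bigoplus_{e \ge 0} V_e \otimes_\kk H(Q)_{-e} \otimes_\kk \kk[t],
$$
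with inclusion $\iota$, projection $\pi$, and homotopy $h$. These three maps preserve $e$ and do not involve $t$. By~\eqref{eqn:drop}, the map $\delta$ strictly lowers $e$, so $h\delta$ is locally nilpotent. The homological perturbation lemma~\cite{Crainic} shows that $C$ is homotopy equivalent over $\kk[t]$ to $E$, equipped with the differential
$$
\partial_E = \sum_{n \ge 0} \pm \, \pi \delta (h \delta)^n \iota.
$$
By~\eqref{eqn:drop} again, each application of $\delta$ raises the exponent of $t$ by at most the amount by which it lowers $e$. Hence $\partial_E$ sends $V_e \otimes_\kk H(Q)_{-e}$ to elements of degree at most $e$ in $t$.

The term of $E$ in homological degree $j$ is
$$
E_j = \bigoplus_{s, e \ge 0} V_e^{-s} \otimes_\kk H^{s - j}(Q)_{-e} \otimes_\kk \kk[t].
$$
Only the indices $s \le j + d$ contribute, and each $V^{-s}$ is finite dimensional. So $E_j$ is free of finite rank, and $E_j = 0$ for $j < -d$. In particular, $H_j(E) \cong H_j(C)$ is a finitely generated $\kk[t]$-module. Since $t$ acts on it surjectively, it is a torsion module.

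Finally, $H_j(E)$ embeds in the torsion submodule of the cokernel of $\partial_E \colon E_{j+1} \to E_j$. Let $r$ be the rank of this map. By the Smith normal form, the dimension of that torsion submodule is the degree of the greatest common divisor of the $r \times r$ minors. A column indexed by a basis element of $V_e^{-s} \otimes_\kk H^{s - j - 1}(Q)_{-e}$ has entries of degree at most $e$. Thus every nonzero minor has degree at most $c_j$.
\end{proof}

Combining Proposition~\ref{prop:Q} with Theorem~\ref{thm:HH} gives the following. It implies Theorem~\ref{thm:introHH}, by parts (3) and (4) of Proposition~\ref{prop:facts}.

\begin{cor}
\label{cor:HH}
Let $A$ be as in Setup~\ref{setup}. If $\lcd(H^0(A)) < \infty$ and $\D_{\qgr}(A)$ is proper, then $\HH_j(\Perf_{\qgr}(A))$ is finite dimensional for all $j$ and zero for $j \ll 0$.
\end{cor}

\begin{remark}
The total Hochschild homology need not be finite dimensional. For $A = \kk[x, y]/(y^2)$, with $x$ and $y$ in degree one, $\Perf_{\qgr}(A)$ is the category of perfect complexes over the dual numbers. Its Hochschild homology is nonzero in every nonnegative degree.
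\end{remark}

\subsection{The rank of the Euler pairing}
\label{sec:traces}

Let $\cC$ be a small dg-category over $\kk$. A right $\cC$-module $G$ is \emph{locally perfect} if $\dim_\kk H^*(G(X)) < \infty$ for every object $X$. The Euler number $\langle F, G \rangle$ is then defined for every perfect $\cC$-module $F$. We let $\rho(\cC)$ be the supremum of the ranks of the integer matrices $(\langle F_a, G_b \rangle)_{a, b}$, where $F_1, \dots, F_n$ are perfect and $G_1, \dots, G_n$ are locally perfect.

Suppose for the moment that $\kk$ is perfect of characteristic $p > 0$. We write $W_r(\kk)$ for its ring of Witt vectors of length $r$, and $C_n$ for the cyclic group of order $n$. We will use the following standard facts about topological Hochschild homology.

\begin{enumerate}
\item[(T1)] The construction $\cC \mapsto \THH(\cC)$ is a Morita invariant functor from dg-categories over $\kk$ to $\THH(\kk)$-modules in cyclotomic spectra. It is additive: a direct sum of functors induces the sum of the induced maps, and the shift induces $-1$. See~\cite{BM} and \cite[Sections 3 and 4]{AMN}.
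\item[(T2)] We have $\pi_* \THH(\kk) = \kk[u]$, with $u$ in degree $2$, and there is a cofiber sequence of $\THH(\kk)$-modules
$$
\Sigma^2 \THH(\cC) \xrightarrow{u} \THH(\cC) \to \HH(\cC).
$$
See \cite[Section 5]{HM} and \cite[Section 3]{AMN}.
\item[(T3)] On bounded below cyclotomic spectra, there are exact lax monoidal functors $\TR^r$ given by
$$
\TR^1(X) = X \quad \text{and} \quad \TR^{r+1}(X) = \TR^r(X) \times_{X^{tC_{p^r}}} X^{hC_{p^r}}.
$$
The fiber of the restriction map $\TR^{r+1}(X) \to \TR^r(X)$ is thus the homotopy orbit spectrum $X_{hC_{p^r}}$. See \cite[Theorem II.4.10]{NS}.
\item[(T4)] There are ring isomorphisms $\pi_0 \TR^r(\THH(\kk)) \cong W_r(\kk)$ that are compatible with restriction. The composition $W_{r+1}(\kk) \to \pi_0 (\THH(\kk)^{hC_{p^r}}) \to \pi_0 \THH(\kk) = \kk$ is the iterated Witt vector Frobenius, and so it is surjective. See \cite[Theorem 3.3]{HM}.
\end{enumerate}

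\begin{prop}
\label{prop:rank}
Let $\cC$ be a small dg-category over $\kk$.
\begin{enumerate}
\item If $\chr(\kk) = 0$, then $\rho(\cC) \le \dim_\kk \HH_0(\cC)$.
\item If $\kk$ is perfect of characteristic $p > 0$, and $\THH(\cC)$ is bounded below, then
$$
\rho(\cC) \le \sum_{j \ge 0} \big( \lfloor j/2 \rfloor + 1 \big) \dim_\kk \HH_{-j}(\cC).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose perfect modules $F_1, \dots, F_n$ and locally perfect modules $G_1, \dots, G_n$ such that the matrix $M = (\langle F_a, G_b \rangle)$ has nonzero determinant. We must bound $n$. These modules determine dg-functors
\begin{equation}
\label{eqn:functors}
\Perf(\kk) \xrightarrow{\ - \otimes_\kk F_a \ } \Perf(\cC) \xrightarrow{\ \RR\Hom(-, G_b)^\vee \ } \Perf(\kk),
\end{equation}
where $(-)^\vee$ is the $\kk$-linear dual. The composition is tensoring with a complex of Euler characteristic $\langle F_a, G_b \rangle$. This complex is quasi-isomorphic to a finite sum of shifts of $\kk$, so the composition acts on any additive invariant as multiplication by $\langle F_a, G_b \rangle$.

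Applying $\HH_0$ to~\eqref{eqn:functors}, we find that the endomorphism of $\kk^n$ given by $M$ factors through $\HH_0(\cC)$. In characteristic zero this endomorphism is invertible, which proves (1).

For (2), let $c$ be the right side of the asserted inequality, which we may assume is finite. Set $X \ce \THH(\cC)$. Since $X$ is bounded below, (T2) and induction give $\dim_\kk \pi_i X \le \sum_{m \ge 0} \dim_\kk \HH_{i - 2m}(\cC)$. Summing over $i \le 0$, we get
\begin{equation}
\label{eqn:THHbound}
\sum_{i \le 0} \dim_\kk \pi_i X \le c.
\end{equation}

We claim that the $W_r(\kk)$-module $\pi_0 \TR^r(X)$ has length at most $rc$. The case $r = 1$ follows from~\eqref{eqn:THHbound}. By (T3), it remains to show that $\pi_0(X_{hC_{p^r}})$ has length at most $c$ over $W_{r+1}(\kk)$ for all $r \ge 1$. Here $W_{r+1}(\kk)$ acts through $\pi_0 (\THH(\kk)^{hC_{p^r}})$. Since $\THH(\kk)$ is connective, the Postnikov filtration of $X$ is a filtration by $\THH(\kk)$-modules with $C_{p^r}$-action, and $\THH(\kk)$ acts on its layers through $\kk$. It induces a finite filtration of $\pi_0(X_{hC_{p^r}})$ whose factors are subquotients of the groups
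$$
H_{-i}(C_{p^r}; \pi_i X), \qquad i \le 0.
$$
The group $C_{p^r}$ acts trivially on $\pi_i X$, because its action extends to the circle. The displayed group is therefore a $\kk$-vector space of dimension $\dim_\kk \pi_i X$. The ring $W_{r+1}(\kk)$ acts on it through the surjection in (T4), so its length equals this dimension. The claim now follows from~\eqref{eqn:THHbound}.

Applying $\pi_0 \TR^r(\THH(-))$ to~\eqref{eqn:functors} shows that the endomorphism of $W_r(\kk)^n$ given by $M$ factors $W_r(\kk)$-linearly through $\pi_0 \TR^r(X)$. Its image thus has length at most $rc$. On the other hand, $W_r(\kk) = W(\kk)/p^r$, and $W(\kk)$ is a discrete valuation ring with uniformizer $p$. If $\nu$ is the $p$-adic valuation of $\det(M)$, then the cokernel of this endomorphism has length at most $\nu$. Hence $nr - \nu \le rc$ for all $r$, and so $n \le c$.
\end{proof}

The boundedness hypothesis in Proposition~\ref{prop:rank}(2) holds in our situation:

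\begin{lemma}
\label{lem:bounded}
If $A \to Q$ is a proper localization, then $\pi_i \THH(\cQ) = 0$ for $i < -d$.
\end{lemma}

\begin{proof}
Regard $\cA$ and $\cQ$ as categories enriched in spectra. The derived tensor product over $\cA$ is unchanged, so we still have $\cQ \otimes^\LL_\cA \cQ \simeq \cQ$. As in~\eqref{eqn:change}, it follows that $\THH(\cQ) \simeq \THH(\cA; \cQ)$; see~\cite[Section 6]{BM}. The latter is the realization of a simplicial spectrum whose terms are sums of spectra of the form
$$
\cQ(i_n, i_0) \wedge \cA(i_{n-1}, i_n) \wedge \cdots \wedge \cA(i_0, i_1).
$$
The first factor has no homotopy below degree $-d$, and the others are connective. So neither these terms nor their realization has homotopy below degree $-d$.
\end{proof}

\subsection{Numerical Grothendieck groups}
\label{sec:numerical}

Let $A$ be as in Setup~\ref{setup}. When $\lcd(H^0(A)) < \infty$ and $\D_{\qgr}(A)$ is proper, Lemma~\ref{lem:estimate} gives a bilinear pairing
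$$
\langle -, - \rangle \colon K_0(\Perf_{\qgr}(A)) \times K_0(\D_{\qgr}(A)) \to \Z.
$$
We let $\N^{\perf}(A)$ and $\N(A)$ be the quotients of the first and second factors by the left and right kernels, respectively. For the localization in Proposition~\ref{prop:Q}, the numbers~\eqref{eqn:cj} are
$$
c_j = \sum_{s \ge 0} \ \sum_{e \ge 1} e \cdot \dim_\kk \Tor_s^A(\kk, \kk)_e \cdot \dim_\kk \RR^{s - j - 1}\Gamma(\OO(-e)).
$$
We can now prove our main result. It implies Theorem~\ref{thm:intro}, by parts (3) and (4) of Proposition~\ref{prop:facts}.

\begin{thm}
\label{thm:main}
Let $A$ be as in Setup~\ref{setup}. Assume $\lcd(H^0(A)) < \infty$ and that $\D_{\qgr}(A)$ is proper. The groups $\N(A)$ and $\N^{\perf}(A)$ are free abelian of the same finite rank $\rho$, and we have:
\begin{enumerate}
\item If $\chr(\kk) = 0$, then $\rho \le c_0$.
\item If $\chr(\kk) > 0$, then $\rho \le \sum_{j \ge 0} (\lfloor j/2 \rfloor + 1) \, c_{-j}$.
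\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be the supremum of the ranks of the matrices $(\langle \cF_a, \cG_b \rangle)$, where $\cF_a \in \Perf_{\qgr}(A)$ and $\cG_b \in \D_{\qgr}(A)$. Let $A \to Q$ be as in Proposition~\ref{prop:Q}. The equivalence there sends each $\cF_a$ to a perfect $\cQ$-module, and by Lemma~\ref{lem:estimate} it sends each $\cG_b$ to a locally perfect one. Thus $\rho \le \rho(\cQ)$. In characteristic zero, Proposition~\ref{prop:rank}(1) and Theorem~\ref{thm:HH} give the bound in (1).

Suppose $\chr(\kk) > 0$, and let $\kk'$ be the perfect closure of $\kk$. Extension of scalars to $\kk'$ preserves perfect modules, locally perfect modules, and their Euler numbers, so $\rho(\cQ) \le \rho(\cQ \otimes_\kk \kk')$. The morphism $A \otimes_\kk \kk' \to Q \otimes_\kk \kk'$ is a proper localization over $\kk'$ with the same numbers $c_j$; note that Definition~\ref{def:localization} involves no Noetherian hypothesis. Lemma~\ref{lem:bounded}, Proposition~\ref{prop:rank}(2), and Theorem~\ref{thm:HH} now give the bound in (2).

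In either case $\rho$ is finite. Choose $\cF_1, \dots, \cF_\rho$ and $\cG_1, \dots, \cG_\rho$ such that $(\langle \cF_a, \cG_b \rangle)$ is nonsingular. The homomorphism
$$
\N(A) \to \Z^\rho, \qquad x \mapsto (\langle \cF_1, x \rangle, \dots, \langle \cF_\rho, x \rangle)
$$
has image of rank $\rho$. Suppose its kernel contains a nonzero class. Every element of $K_0(\D_{\qgr}(A))$ is the class of an object, so we may represent this class by some $\cG_{\rho + 1}$. Choose $\cF_{\rho + 1}$ with $\langle \cF_{\rho + 1}, \cG_{\rho + 1} \rangle \ne 0$. The resulting matrix of size $\rho + 1$ is block triangular and nonsingular, contradicting the definition of $\rho$. Thus $\N(A) \cong \Z^\rho$. Exchanging the roles of the two variables gives $\N^{\perf}(A) \cong \Z^\rho$.
\end{proof}

\begin{cor}
\label{cor:exceptional}
Let $A$ and $\rho$ be as in Theorem~\ref{thm:main}. If $\cF_1, \dots, \cF_n \in \Perf_{\qgr}(A)$ satisfy $\langle \cF_a, \cF_a \rangle \ne 0$ for all $a$ and $\Ext^*(\cF_a, \cF_b) = 0$ for $a > b$, then $n \le \rho$. In particular, every exceptional collection in $\Perf_{\qgr}(A)$ has length at most $\rho$.
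\end{cor}

\begin{proof}
The matrix $(\langle \cF_a, \cF_b \rangle)$ is triangular with nonzero diagonal entries.
\end{proof}

\begin{example}
\label{ex:regular}
Both bounds in Theorem~\ref{thm:main} are attained. Let $A$ be a Noetherian Artin--Schelter regular algebra of dimension $n \ge 1$ and Gorenstein parameter $a$. Its local cohomology lies in cohomological degree $n$, and $H^n_\m(A)_{-e}$ is dual to $A_{e - a}$. By~\eqref{eqn:les}, the objects $\OO, \OO(1), \dots, \OO(a - 1)$ form an exceptional collection, so $\rho \ge a$.

For $e \ge 1$, the space $\RR^i\Gamma(\OO(-e))$ vanishes unless $i = n - 1$ and $e \ge a$, and $\RR^{n-1}\Gamma(\OO(-a)) \cong \kk$. The self-duality of the minimal resolution of $\kk$ shows that $\Tor_s^A(\kk, \kk)_e$ vanishes for $e \ge a$, with the exception of $\Tor_n^A(\kk, \kk)_a \cong \kk$. Hence $c_0 = a$, and $c_j = 0$ for $j \ne 0$.
\end{example}

\begin{example}
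Every graded quotient of a Noetherian Artin--Schelter Gorenstein algebra has a balanced dualizing complex~\cite{VdB, Yek}. So Theorem~\ref{thm:main} applies to every closed subscheme, however singular, of a Noetherian quantum projective space. By~\cite[Corollary 1.2]{BSS}, it also applies to every dg-algebra as in Setup~\ref{setup} whose zeroth cohomology is such a quotient, for instance a Koszul complex on central elements of positive degree in a Noetherian Artin--Schelter Gorenstein algebra.
\end{example}

\section{Quasi-unipotence of the twist}
\label{sec:twist}

In this section, $A$ is as in Setup~\ref{setup}, and we assume that $H^0(A)$ satisfies condition $\chi$ and has finite local cohomological dimension. By Proposition~\ref{prop:facts}(3) and Theorem~\ref{thm:main}, the group $\N(A)$ is a lattice of finite rank. The functor $\cG \mapsto \cG(1)$ preserves perfect complexes and the Euler pairing, so it induces an automorphism $\tau$ of $\N(A)$. The same holds for the functor $g^*$ given by restriction of scalars along an automorphism $g$ of the dg-algebra $A$. The following result implies Corollary~\ref{cor:intro}.

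\begin{thm}
\label{thm:twist}
With these assumptions, we have:
\begin{enumerate}
\item Every eigenvalue of $\tau$ is a root of unity.
\item The largest Jordan block of $\tau$ has size $\GK H^0(A)$, where this size is understood to be $0$ if $\N(A) = 0$.
\item The automorphism group of $A$ acts on $\N(A)$ through a finite quotient.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M \in \Db(A)$ and $\cF \in \Perf_{\qgr}(A)$. By parts (2) and (3) of Proposition~\ref{prop:facts}, we have $H^*_\m(M)_n = 0$ for $n \gg 0$. The sequence~\eqref{eqn:les} therefore gives
\begin{equation}
\label{eqn:serre}
\RR^*\Gamma(\widetilde{M}(n)) \cong H^*(M)_n \quad \text{for } n \gg 0.
\end{equation}
By Lemma~\ref{lem:estimate}, there is an integer $m$ such that
\begin{equation}
\label{eqn:growth}
\big| \langle \cF, \tau^n [\widetilde{M}] \rangle \big| \le m \sum_{|i| \le m} \dim_\kk H^*(M)_{n + i} \quad \text{for } n \gg 0.
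\end{equation}

Stephenson--Zhang~\cite[Theorem 0.1]{SZ} proved that a locally finite, nonnegatively graded, right Noetherian algebra has subexponential growth. Since $H^*(M)$ is a finitely generated $H^0(A)$-module, the right side of~\eqref{eqn:growth} is $O((1 + \varepsilon)^n)$ for every $\varepsilon > 0$. The classes $[\widetilde{M}]$ span $\N(A) \otimes \mathbb{C}$, and the functionals $\langle \cF, - \rangle$ span its dual. It follows that every eigenvalue of $\tau$ has absolute value at most $1$. The characteristic polynomial of $\tau$ is monic with integer coefficients and nonzero constant term, so Kronecker's theorem gives (1).

Take $\cF = \OO$ and $M = H^0(A)$. By~\eqref{eqn:serre}, we have $\dim_\kk H^0(A)_n = \langle \OO, \tau^n [\widetilde{M}] \rangle$ for $n \gg 0$, and by (1) the right side is a quasi-polynomial in $n$. If it is zero, then $H^0(A)$ is finite dimensional, and $\N(A) = 0$. Otherwise, its degree is $\gamma - 1$, where $\gamma = \GK H^0(A)$. Thus $\tau$ has a Jordan block of size at least $\gamma$. Conversely, the Hilbert function of every finitely generated $H^0(A)$-module is then $O(n^{\gamma - 1})$. By~\eqref{eqn:growth}, so are all matrix entries of $\tau^n$, and hence no Jordan block has size greater than $\gamma$. This proves (2).

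Let $g$ be an automorphism of $A$. We have $g^* \OO(i) \cong \OO(i)$ for all $i$, so $\RR^*\Gamma((g^* \cG)(i))$ and $\RR^*\Gamma(\cG(i))$ have the same dimension for all $\cG \in \D_{\qgr}(A)$. By Lemma~\ref{lem:estimate}, for fixed $\cF$ and $\cG$, the integers $\langle \cF, g^* \cG \rangle$ are bounded independently of $g$. Using the embedding $\N(A) \to \Z^\rho$ from the proof of Theorem~\ref{thm:main}, we conclude that every element of $\N(A)$ has a finite orbit. Applying this to a basis of $\N(A)$ proves (3).
\end{proof}

We close with a uniform statement about the intersection numbers of an object with the twists of another.

\begin{cor}
\label{cor:polynomial}
There is an integer $e \ge 1$, depending only on $A$, with the following property. For all $\cF \in \Perf_{\qgr}(A)$ and $\cG \in \D_{\qgr}(A)$, the function $n \mapsto \langle \cF, \cG(en) \rangle$ on $\Z$ is a polynomial of degree less than $\GK H^0(A)$. In particular, if $\langle \cF, \cG \rangle \ne 0$, then there are fewer than $\GK H^0(A)$ integers $n$ for which $\Ext^*(\cF, \cG(en)) = 0$.
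\end{cor}

\begin{proof}
Let $\gamma = \GK H^0(A)$. By Theorem~\ref{thm:twist}, there is an integer $e \ge 1$ such that $(\tau^e - 1)^\gamma = 0$. Thus $\tau^{en} = \sum_{0 \le i < \gamma} \binom{n}{i} (\tau^e - 1)^i$ for all $n \in \Z$, which proves the first statement. If $\langle \cF, \cG \rangle \ne 0$, then the polynomial is nonzero, and so it has fewer than $\gamma$ roots.
\end{proof}

\begin{thebibliography}{TVdB16}

\bibitem[AMN18]{AMN}
B.~Antieau, A.~Mathew, and T.~Nikolaus, \emph{On the Blumberg--Mandell K\"unneth theorem for TP}, Selecta Math. (N.S.) \textbf{24} (2018), 4555--4576.

\bibitem[AZ94]{AZ}
M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BM12]{BM}
A.~J. Blumberg and M.~A. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. \textbf{16} (2012), 1053--1120.

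\bibitem[BS24]{BS24}
M.~K. Brown and P.~Sridhar, \emph{Serre duality for dg-algebras}, arXiv:2410.07204.

\bibitem[BS25]{BS25}
M.~K. Brown and P.~Sridhar, \emph{Orlov's theorem for dg-algebras}, Adv. Math. \textbf{460} (2025), 110035.

\bibitem[BSS25]{BSS}
M.~K. Brown, A.~J. Soto Levins, and P.~Sridhar, \emph{Existence of balanced dualizing dg-modules}, arXiv:2506.02398.

\bibitem[CN13]{CN}
D.~Chan and A.~Nyman, \emph{Non-commutative Mori contractions and $\mathbb{P}^1$-bundles}, Adv. Math. \textbf{245} (2013), 327--381.

\bibitem[Cra04]{Crainic}
M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[HM97]{HM}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem[J{\o}r00]{Jor}
P.~J{\o}rgensen, \emph{Intersection theory on non-commutative surfaces}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5817--5854.

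\bibitem[Kee00]{Keeler}
D.~S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13} (2000), 517--532.

\bibitem[Kel94]{Kel94}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Kel06]{Kel06}
B.~Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., Z\"urich, 2006, 151--190.

\bibitem[Mil68]{Milnor}
J.~W. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, Boston, 1968, 115--133.

\bibitem[MS01]{MS}
I.~Mori and S.~P. Smith, \emph{B\'ezout's theorem for non-commutative projective spaces}, J. Pure Appl. Algebra \textbf{157} (2001), 279--299.

\bibitem[NS18]{NS}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Rai19]{Rains}
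E.~M. Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem[SZ97]{SZ}
D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[Tab19]{Tab}
G.~Tabuada, \emph{Noncommutative motives in positive characteristic and their applications}, Adv. Math. \textbf{349} (2019), 648--681.

\bibitem[TVdB16]{TVdB}
G.~Tabuada and M.~Van den Bergh, \emph{Noncommutative motives of separable algebras}, Adv. Math. \textbf{303} (2016), 1122--1161.

\bibitem[VdB97]{VdB}
M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\bibitem[Yek92]{Yek}
A.~Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992), 41--84.

\bibitem[YZ97]{YZ}
A.~Yekutieli and J.~J. Zhang, \emph{Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. \textbf{125} (1997), 697--707.

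\end{thebibliography}
\end{document}
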